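\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=65pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{lemproof}{\noindent\emph{Proof of Lemma:}\ }{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathscr{G}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
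\newcommand{\bT}{\mathbb{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Fock}{\mathrm{Fock}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\act}{\blacktriangleleft}
\newcommand{\ox}{\otimes}

\title{Lie groupoids as global quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a single Lie group $\bH$ with the following property: a finite-dimensional Lie groupoid is Morita equivalent to the action groupoid of an $\bH$-manifold if and only if its arrow manifold is Hausdorff. The group and the $\bH$-manifold are infinite-dimensional, and smooth in the sense of Kriegl and Michor. If the group is allowed to depend on the groupoid, both can be modelled on Silva spaces.

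For proper Lie groupoids, we construct a second universal group, which is a regular Fr\'echet--Lie group. Banach--Lie groups do not suffice: we exhibit a proper Lie groupoid, with a compact interval as its orbit space, which is not Morita equivalent to an action of any regular locally exponential Lie group.

Finally, we show that principal bundles of a Hausdorff Lie groupoid over any base $\Sigma$ amount to smooth maps from $\Sigma$ to a fixed $\bH$-manifold, with $C^\infty(\Sigma,\bH)$ as the gauge group. This also classifies the principaloid bundles of Strobl and Suszek.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ordinary gauge theory starts from an action of a Lie group $G$ on a manifold $M$. Its matter fields are sections of bundles associated to principal $G$-bundles or, equivalently, maps from spacetime to the quotient stack $[M/G]$. Foliations, orbifolds and integrable Poisson manifolds have symmetries of a more general kind, described by Lie groupoids. In this paper, we show that for Hausdorff groupoids the added generality can always be traded for infinite dimension.

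Let us fix the notation. A Lie groupoid $\cG\rightrightarrows M$ is finite-dimensional and second countable, and $M$ is Hausdorff. It has source $s$, target $t$, units $\Id_m$, product $g.g'$ and $t$-fibres $\cG^m=t^{-1}(\{m\})$. We call it \emph{Hausdorff} if $\cG$ is, and \emph{proper} if, in addition, $(t,s)\colon\cG\to M\times M$ is a proper map. Lie groups and the manifolds on which they act may be infinite-dimensional, see Appendix~\ref{app:conv}.

There are two ways of replacing $G$ by $\cG$ in the notion of a principal bundle. The first gives \emph{principal $\cG$-bundles} \cite{MM03}. These describe maps to the stack $[M/\cG]$ exactly, but they have no structure group, and in general no typical fibre. The second gives the \emph{principaloid bundles} of Strobl and Suszek \cite{SS25}, used in \cite{Su26} to gauge groupoidal symmetries of sigma models. These are fibre bundles whose structure group is the group $\bB$ of bisections of $\cG$. However, the action of $\bB$ on $M$ has stabilisers much larger than the isotropy groups of $\cG$. For the pair groupoid, $[M/\cG]$ is a point, whereas the stabilisers in $\bB=\Diff(M)$ are infinite-dimensional. One is led to ask whether some other Lie-group action reproduces $[M/\cG]$ exactly.\smallskip

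\noindent\textbf{Definition.} A Lie groupoid is a \emph{global quotient} by a Lie group $H$ if it is Morita equivalent to the action groupoid $H\ltimes X$ of a smooth $H$-manifold $X$.\smallskip

Deciding which groupoids are global quotients is known as the presentation problem \cite{HM04,Tr09}. It has been studied mainly for proper $\cG$ and compact $H$, in which case it asks for a faithful representation of $\cG$ on a vector bundle \cite{Tr08}. Pardon \cite{Pa22} proved that every orbifold of bounded dimension with isotropy groups of bounded order has one. General proper groupoids do not, as is shown by certain bundles of compact groups and by circle gerbes over the 3-sphere, see \cite{Tr09} and \cite[\S2]{To04}. Larger groups have been used outside the smooth category. Freed, Hopkins and Teleman \cite[App.~A]{FHT11} construct locally universal Hilbert bundles over local quotient groupoids, but the topology on the relevant unitary group is not that of a Lie group. Chen \cite{Ch19} shows that open Polish groupoids are Borel equivalent to actions of Polish groups. We know of no earlier smooth result which covers all proper Lie groupoids, or general non-proper ones. Our main theorem is the following.\medskip

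\noindent\textbf{Theorem A.} {\it There is a Lie group $\bH$, diffeomorphic to a vector space, such that the following conditions on a Lie groupoid $\cG\rightrightarrows M$ are equivalent:
\begin{itemize}
\item[(i)] $\cG$ is Hausdorff;
\item[(ii)] $\cG$ is a global quotient by some Lie group;
\item[(iii)] $\cG$ is a global quotient by $\bH$;
\item[(iv)] $\cG$ is Morita equivalent to $H\ltimes X$ for some $H$ and $X$ modelled on Silva spaces, and hence smooth also in the sense of Milnor.
\end{itemize}
Under these conditions, there are an $\bH$-manifold $X$ and a smooth injection $\iota\colon M\to X$ such that}
\begin{equation}\label{eq:intro}
\cG\;\cong\;\bigl\{\,(m',h,m)\in M\times\bH\times M\ \big|\ h\,\iota(m)=\iota(m')\,\bigr\}\,.
\end{equation}

Thus, every Hausdorff Lie groupoid is obtained by restricting an action of one and the same group to a non-invariant subset. This includes all Hausdorff holonomy groupoids and all Hausdorff symplectic groupoids.

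The proof starts from the action of $\cG$ on the spaces $C^\infty(\cG^m)$ by translations. Two things stand in the way of passing to its frame bundle. These spaces need not form a locally trivial bundle, and the general linear group of a Fr\'echet space is not open in its algebra of operators. We remove both difficulties by tensoring the algebra of operators with infinitely many copies of the Leavitt algebra.

The resulting group is not regular, see Remark~\ref{rem:nonreg}. Regularity matters in gauge theory, as it guarantees that connections have parallel transport. For proper groupoids, which play the role of compact structure groups, we obtain it by a different construction.\medskip

\noindent\textbf{Theorem B.} {\it There is a regular Fr\'echet--Lie group $\bD$ such that every proper Lie groupoid is Morita equivalent to $\bD\ltimes X$ for some Fr\'echet manifold $X$.

On the other hand, there is a proper Lie groupoid with compact orbit space which is not a global quotient by any regular locally exponential Lie group. In particular, it is not a global quotient by any Banach--Lie group.}\medskip

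The second part rules out the unitary group with its norm topology, the natural first candidate. The group $\bD$ consists instead of non-linear transformations. We glue the frame bundles of local representations of $\cG$ by letting the frames of some of them trivialise the others.

We then return to bundles. Since $\bH$ is diffeomorphic to a vector space, principal $\bH$-bundles are trivial, and all the topology is carried by $X$.\medskip

\noindent\textbf{Theorem C.} {\it Let $\cG$ be a Hausdorff Lie groupoid. The pair $(X,\iota)$ of Theorem~A can be chosen so that the following holds for every finite-dimensional manifold $\Sigma$.
\begin{itemize}
\item The groupoid of principal $\cG$-bundles over $\Sigma$ is equivalent to $C^\infty(\Sigma,\bH)\ltimes C^\infty(\Sigma,X)$.
\item Principaloid $\cG$-bundles over $\Sigma$ correspond to pairs $(\cF,\Phi)$, where $\cF\to\Sigma$ is a fibre bundle with typical fibre $M$, and $\Phi\colon\cF\to X$ is a smooth map which is gauge equivalent to $\iota\circ\pr_2$ in suitable local trivialisations $O\times M$ of $\cF$.
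\end{itemize}}\medskip

We do not decide whether a non-proper Hausdorff Lie groupoid is always a global quotient by a \emph{regular} Lie group. Our proof of Theorem~B uses local linear models and invariant partitions of unity, and neither is available in that generality.

\section{Cocycles and global quotients}

\subsection{Presentations}

We express Morita equivalence through bibundles.

\begin{definition}\label{def:pres}
A \textbf{presentation} of $\cG\rightrightarrows M$ by a Lie group $H$ consists of
\begin{itemize}
\item a left principal $H$-bundle $\mu\colon\cE\to M$;
\item a smooth right $\cG$-action $(p,g)\mapsto p\act g$ on $\cE$, defined for $\mu(p)=t(g)$, which has moment map $\mu$ and commutes with the action of $H$;
\item a $\cG$-invariant smooth map $q\colon\cE\to X$ onto a manifold $X$.
\end{itemize}
We require that every point of $X$ have an open neighbourhood $O$ with a smooth section $\sigma$ of $q$ for which
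\[
O\,{}_{\mu\circ\sigma}\!\times_t\cG\longrightarrow q^{-1}(O),\qquad (x,g)\longmapsto\sigma(x)\act g
\]
is a diffeomorphism.
\end{definition}

\begin{remark}
The last condition says that $q$ is a principal $\cG$-bundle. The formula $h\,x=q(h\,\sigma(x))$ defines a smooth $H$-action on $X$, and $\cE$ is a biprincipal $(H\ltimes X,\cG)$-bibundle. Conversely, every such bibundle is a presentation. So $\cG$ is a global quotient by $H$ exactly when it has a presentation by $H$.
\end{remark}

\begin{proposition}\label{prop:nec}
A Lie groupoid which has a presentation is Hausdorff.
\end{proposition}
\begin{proof}
Arrows with different sources or targets are separated by $(t,s)$. Let $g_1\neq g_2$ be arrows from $m$ to $m'$, and choose local sections $\sigma$ and $\sigma'$ of $\mu$ near $m$ and $m'$. The equation
\[
\sigma'(t(g))\act g=c(g)\,\sigma(s(g))
\]
defines a continuous $H$-valued function $c$ on an open set containing both arrows. As the $\cG$-action is free, $c(g_1)\neq c(g_2)$. Since $H$ is Hausdorff, $g_1$ and $g_2$ have disjoint neighbourhoods.
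\end{proof}

\subsection{The quotient defined by a cocycle}

From now on, $\cG$ is Hausdorff.

\begin{definition}\label{def:cocycle}
A \textbf{cocycle} on $\cG$ is a smooth map $c\colon\cG\to H$ to a Lie group with $c(g.g')=c(g)\,c(g')$. It defines a right $\cG$-action on $\cE=H\times M$, with moment map $\mu=\pr_2$, by
\[
(h,t(g))\act g=\bigl(h\,c(g),s(g)\bigr)\,.
\]
A smooth function $b\colon\cE\to\bR$ is a \textbf{cut-off} if, for every smooth curve $p$ in $\cE$ and every compact interval $J$, the set
\[
\bigl\{\,(\tau,g)\in J\times\cG\ \big|\ t(g)=\mu(p(\tau)),\ \ b(p(\tau)\act g)\neq0\,\bigr\}
\]
is relatively compact in $J\times\cG$. We call $c$ \textbf{faithful} if it is injective on every isotropy group, and \textbf{proper} if for every $m\in M$ there is a cut-off with $b(1,m)\neq0$.
\end{definition}

The next result is a smooth version of the construction of the Mackey range, see \cite[Thm.~1.8]{KS02} for locally compact groups. Neither the inverse function theorem nor Godement's criterion is available on $\cE$, so we construct slices directly.

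\begin{theorem}\label{thm:quot}
Let $c\colon\cG\to H$ be a faithful proper cocycle. Then $X=(H\times M)/\cG$ is a manifold, modelled on closed subspaces of finite codimension in the model space of $H\times M$, and the projection $q\colon H\times M\to X$ is a presentation of $\cG$ by $H$.
\end{theorem}

\begin{proof}
Faithfulness means that the $\cG$-action is free. The orbit map $\cG^m\to\cE$, $g\mapsto(h\,c(g),s(g))$, also has injective derivative at $\Id_m$. Indeed, a vector $v$ in the kernel is killed by $\mathrm Ts$, so it lies in the Lie algebra of the isotropy group. The homomorphism $\tau\mapsto c(\exp\tau v)$ then has zero derivative, so it is constant, and $v=0$ by faithfulness.

Translates of cut-offs by $H$ are cut-offs, and so are their products with smooth functions. Hence, for every $p_0\in\cE$, there is a cut-off $b$ with $b(p_0)=1$. We shall use the following refinement twice.
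\begin{itemize}
\item[$(*)$] If $p_1\in\cE$ and $C\subset\cG^{\mu(p_1)}$ is closed, with $p_0\notin p_1\act C$, then $b$ can be chosen to vanish on $p_1\act C$.
\end{itemize}
To see this, note that the $g\in C$ with $b(p_1\act g)\neq0$ lie in a compact set $C'\subset C$. Smooth functions separate points of $\cE$, so a finite product of smooth functions equals $1$ at $p_0$ and vanishes on the compact set $p_1\act C'$. Multiply $b$ by this product.

\begin{lemma}\label{lem:slice}
Through every $p_0\in\cE$ there passes a submanifold $S$ of finite codimension such that $S\act\cG$ is open and the action map $S\,{}_\mu\!\times_t\cG\to S\act\cG$ is a diffeomorphism.
\end{lemma}
\begin{lemproof}
Choose a neighbourhood $U$ of $\mu(p_0)$ and an open embedding $\gamma\colon U\times\bR^r\to\cG$ with $t\circ\gamma=\pr_1$ and $\gamma(m,0)=\Id_m$. Take a chart of $\cE$ centred at $p_0$. By the Hahn--Banach theorem, there is a continuous linear $\bR^r$-valued function $\zeta$ in this chart for which
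\[
f(p,a):=\zeta\bigl(p\act\gamma(\mu(p),a)\bigr)
\]
satisfies $\partial_af(p_0,0)=\id_{\bR^r}$. By (C2) of Appendix~\ref{app:conv}, there are $\delta>0$ and an open set $O_1\ni p_0$ such that, for $p\in O_1$ and $|a|\leq\delta$, the function $f$ is defined and
\[
\|\partial_af(p,a)-\id\|\leq\tfrac12\,,\qquad |f(p,0)|<\tfrac\delta4\,.
\]
By the contraction principle, $f(p,\cdot)$ has exactly one zero $a(p)$ with $|a(p)|\leq\delta$, and in fact $|a(p)|<\delta/2$. The classical implicit function theorem shows that $a$ is smooth along every smooth curve in $O_1$. Thus $a$ is smooth.

Put $\Omega=\gamma(U\times\{|a|<\delta\})$. By freeness and $(*)$, there is a cut-off $b$ with $b(p_0)=1$ and $b(p_0\act g)=0$ for all $g\notin\Omega$. The set
\[
O=\bigl\{\,p\in O_1\ \big|\ b(p)>\tfrac12\,,\ \text{ and }\ b(p\act g)<\tfrac12\ \text{ for all }g\in\cG^{\mu(p)}\setminus\Omega\,\bigr\}
\]
contains $p_0$. It is open. Indeed, for a smooth curve $p$ and a compact interval $J$, the pairs $(\tau,g)\in J\times(\cG\setminus\Omega)$ with $b(p(\tau)\act g)\geq\frac12$ form a compact set, whose projection to $J$ is therefore closed.

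Let $S=O\cap\zeta^{-1}(\{0\})$. In our chart, this is an open subset of a closed subspace of codimension $r$. Suppose that $p$ and $p\act g$ both lie in $S$. Then $b(p\act g)>\frac12$, so $g=\gamma(\mu(p),a)$ with $|a|<\delta$. As $f(p,a)=0=f(p,0)$, we get $a=0$, and $g$ is a unit. Hence the action map on $S\,{}_\mu\!\times_t\cG$ is injective.

It remains to find smooth local inverses. Let $p\in S$, so that $a(p)=0$. For $p'$ near $p$, put $g(p')=\gamma(\mu(p'),a(p'))$. The point $p'\act g(p')$ lies in $O$, by continuity, and hence in $S$. So
\[
p'\longmapsto\bigl(p'\act g(p'),\,g(p')^{-1}\bigr)
\]
is a smooth inverse, defined on a neighbourhood of $p$ in $\cE$. For a general point $p\act g$, choose a local section $\beta$ of $t$ through $g^{-1}$. The smooth map $p'\mapsto p'\act\beta(\mu(p'))$ sends $p\act g$ to $p$, which reduces this case to the previous one.
\end{lemproof}

We use the bijections $q\colon S\to q(S)$ as charts on $X$. For two slices $S$ and $S'$, the change of charts is the restriction of the smooth projection $S'\act\cG\to S'$ to the open subset $S\cap(S'\act\cG)$ of $S$. So we obtain a smooth atlas, for which $q$ is smooth and has the local form required in Definition~\ref{def:pres}.

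Finally, we check that smooth functions separate points of $X$. Let $q(p_0)\neq q(p_1)$. By $(*)$, there is a cut-off $b$ with $b(p_0)=1$ which vanishes on the orbit of $p_1$. A positive density on the Lie algebroid gives a smooth left-invariant family of densities $\mathrm dg$ on the $t$-fibres. The function
\[
p\longmapsto\int_{\cG^{\mu(p)}}b(p\act g)^2\,\mathrm dg
\]
is $\cG$-invariant. It is smooth along smooth curves, since the integrand has compact support locally uniformly in the parameter. It therefore descends to a smooth function on $X$, which is positive at $q(p_0)$ and zero at $q(p_1)$.
\end{proof}

\begin{corollary}\label{cor:transp}
In the situation of Theorem~\ref{thm:quot}, put $\iota(m)=q(1,m)$. Then $(t,c,s)$ is an isomorphism of $\cG$ onto the groupoid of triples $(m',h,m)$ with $h\,\iota(m)=\iota(m')$. A map into $\cG$ is smooth if and only if its composite with $(t,c,s)$ is.
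\end{corollary}
\begin{proof}
We have $h\,\iota(m)=q(h,m)$. This equals $q(1,m')$ exactly when $(h,m)=(1,m')\act g$ for some $g$. That arrow is unique, and it depends smoothly on the two points because $q$ is a principal $\cG$-bundle.
\end{proof}

\subsection{Examples}

\begin{example}
For an action groupoid $\cG=G\ltimes M$, the projection to $G$ is a faithful proper cocycle, and $X=M$. Its restriction to the part of $\cG$ over an open set $U\subset M$ is again faithful and proper. In this case, $X$ is the saturation $G\,U$ and $\iota$ is the inclusion.
\end{example}

\begin{example}\label{eg:proper}
If $\cG$ is a proper groupoid, then every cocycle is proper: the pullback along $\mu$ of a compactly supported function on $M$ is a cut-off. For the pair groupoid, the cocycle with values in the trivial group is faithful, and $X$ is a point.
\end{example}

\section{The universal group}

\subsection{Stabilised groups of units}

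Let $\delta_0,\delta_1,\ldots$ be the standard basis of $\bR^{(\bN)}$. Define operators by $v_1\delta_n=\delta_{2n}$ and $v_2\delta_n=\delta_{2n+1}$, and let $v_1^*,v_2^*$ be their transposes. These four operators generate the Leavitt algebra $\sL$, which has countable dimension, and they satisfy
\[
v_i^*v_j=\delta_{ij}\,1\,,\qquad v_1v_1^*+v_2v_2^*=1\,.
\]
By a \textbf{convenient algebra}, we mean a real unital associative algebra which is a convenient vector space and has bounded multiplication. If $R$ is one, so is its algebraic tensor product with a unital algebra of countable dimension, regarded as a direct sum of copies of $R$.

\begin{definition}
For a convenient algebra $R$, put $R_k=R\ox\sL^{\ox2k}$, embed $R_k$ in $R_{k+1}$ by $a\mapsto a\ox1\ox1$, and let
\[
R_\infty=\bigcup_kR_k=R\ox\sL^{\ox\infty}\,.
\]
The \textbf{stabilised group of units} $H(R)$ is the group of invertible elements of $R_\infty$.
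\end{definition}

This group is not open in $R_\infty$. Nevertheless, it is a manifold.

\begin{theorem}\label{thm:units}
The group $H(R)$ has a Lie-group structure, diffeomorphic to the vector space $R_\infty\times R_\infty$, such that a map $h$ into $H(R)$ is smooth if and only if $h$ and its pointwise inverse are smooth as maps into $R_\infty$.
\end{theorem}

\begin{proof}
We first show that the units of an algebra lie, after stabilisation, in a family of units parametrised by a vector space.

\begin{lemma}\label{lem:omega}
Let $A$ be a convenient algebra and $A'=A\ox\sL\ox\sL\supset A$. There are a map $\omega\colon A^2\to(A')^\times$ and a bounded linear projection $\pi\colon(A')^2\to A^2$ such that
\begin{itemize}
\item[(a)] the map $f=(\omega,\omega^{-1})\colon A^2\to(A')^2$ is smooth, where $\omega^{-1}$ is the pointwise inverse;
\item[(b)] $\omega(a,a^{-1})=a$ for every $a\in A^\times$;
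\item[(c)] $\pi\circ f=\id_{A^2}$.
\end{itemize}
\end{lemma}
\begin{lemproof}
As in Whitehead's lemma, the matrix
\[
W(a,b)=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-b&1\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
is invertible for all $a,b\in A$, with polynomial inverse, and $W(a,a^{-1})=\mathrm{diag}(a,a^{-1})$.

The elements $z_1=v_1$, $z_2=v_2v_1$ and $z_3=v_2v_2$ satisfy $z_i^*z_j=\delta_{ij}1$, and the $e_i=z_iz_i^*$ are orthogonal idempotents with sum $1$. For $\{i,j,k\}=\{1,2,3\}$ with $j<k$, put $y_i=z_jv_1^*+z_kv_2^*$. The pair $(y_i,z_i)$ satisfies the same relations as $(v_1,v_2)$. Hence $y_iy_i^*$, $y_iz_i^*$, $z_iy_i^*$, $z_iz_i^*$ are matrix units, and define a unital homomorphism $\jmath_i\colon\mathrm{Mat}_2(A)\to A\ox\sL$. Set
\[
w(a,b)=\jmath_1\bigl(W(a,b)\bigr)\,\jmath_2\bigl(W(a,b)\bigr)\,\jmath_3\bigl(W(a,b)\bigr)\,.
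\]
This is a unit, polynomial in $(a,b)$ together with its inverse, and
\[
w(a,a^{-1})=\prod_{i=1}^3\bigl(a\ox(1-e_i)+a^{-1}\ox e_i\bigr)=\sum_{i=1}^3a\ox e_i=a\ox1\,.
\]

We use the second factor $\sL$ to make this family injective. The elements $n_1=z_1z_2^*$ and $n_2=z_1z_3^*$ satisfy $n_in_j=0$ for all $i,j$, and $1,n_1,n_2$ are linearly independent. Choose linear functionals $\varepsilon_0,\varepsilon_1,\varepsilon_2$ on $\sL$ dual to them. With $w=w(a,b)$, put
\[
\omega(a,b)=w\ox1+\nu\,,\qquad\nu=(a\ox1-w)\ox n_1+(b\ox1-w^{-1})\ox n_2\,.
\]
Then $\omega^{-1}=w^{-1}\ox1-(w^{-1}\ox1)\,\nu\,(w^{-1}\ox1)$, which gives (a). For $b=a^{-1}$, we have $\nu=0$, which gives (b). Finally, let
\[
\pi(x,y)=\Bigl(\bigl(\varepsilon_0\ox(\varepsilon_0+\varepsilon_1)\bigr)(x)\,,\ (\varepsilon_0\ox\varepsilon_2)(x)+(\varepsilon_0\ox\varepsilon_0)(y)\Bigr)\,,
\]
where the functionals act on the two factors $\sL$. This map is the identity on $A^2$, and it sends $(\omega,\omega^{-1})$ to $(a,b)$.
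\end{lemproof}

Write $V_k=R_k^2$ and $V=R_\infty^2=\bigcup_kV_k$. The lemma, applied to $A=R_k$, gives maps $\omega_k$, $f_k\colon V_k\to V_{k+1}$ and $\pi_k$, with $V_{k+1}=V_k\oplus\ker\pi_k$. Define diffeomorphisms $\Psi_k$ of $V_k$ by $\Psi_0=\id$ and
\[
\Psi_{k+1}(v+n)=f_k(\Psi_k(v))+n\,,\qquad v\in V_k\,,\quad n\in\ker\pi_k\,.
\]
By (c), the inverse of $\Psi_{k+1}$ is $u\mapsto\Psi_k^{-1}(\pi_ku)+\bigl(u-f_k(\pi_ku)\bigr)$. Now set
\begin{align*}
\alpha&\colon V\to H(R)\,,&\alpha(v)&=\omega_k(\Psi_k(v))&&\text{for }v\in V_k\,,\\
\beta&\colon H(R)\to V\,,&\beta(h)&=\Psi_k^{-1}(h,h^{-1})&&\text{for }h\in R_k^\times\,.
\end{align*}
Both maps are independent of $k$. This follows from $\Psi_{k+1}|_{V_k}=f_k\circ\Psi_k$, together with two consequences of (b): $\omega_{k+1}\circ f_k=\omega_k$, and $f_k(h,h^{-1})=(h,h^{-1})$. Property (b) also gives $\alpha\circ\beta=\id$. For $v\in V_k$, we have $\beta(\alpha(v))=\Psi_{k+1}^{-1}\bigl(f_k(\Psi_k(v))\bigr)=v$.

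Declare the bijection $\beta$ to be a global chart. A smooth curve in $V$ lies locally in some $V_k$. So the formulas for $\alpha$ and $\beta$ show that a curve $h$ in $H(R)$ is smooth in this chart if and only if $(h,h^{-1})$ is a smooth curve in $V$. This is the asserted description of smooth maps. It implies at once that multiplication and inversion are smooth.
\end{proof}

\begin{definition}
Let $\sF$ be the Fr\'echet space $\prod_{n\geq1}C^\infty(\bR^n)$, and $\cL(\sF)$ the convenient algebra of its continuous linear operators. The \textbf{universal group} is $\bH=H(\cL(\sF))$.
\end{definition}

\begin{remark}\label{rem:nonreg}
For $R\neq0$, the group $H(R)$ is not regular. The elements $x=v_1v_1v_2^*$ and $y=v_2v_1^*$ have square zero, so $\xi=x+y$ is the velocity of the smooth curve $(1+\tau x)(1+\tau y)$ in $H(R)$. The powers $\xi^{2k}=v_1v_1^kv_1^*+v_2v_1^kv_2^*$ are linearly independent in $\sL$. They cannot all be derivatives at $0$ of a smooth curve in $R_\infty$, so $\xi$ generates no one-parameter group. Lie groups on complete model spaces without an exponential function were constructed earlier, by another method, in \cite{HS26}.
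\end{remark}

\subsection{The translation cocycle}

\begin{theorem}\label{thm:cocycle}
Every Hausdorff Lie groupoid has a proper cocycle $c\colon\cG\to\bH$ such that $c(g)=1$ only for units $g$. In particular, $c$ is faithful.
\end{theorem}

\begin{proof}
As $\cG$ is Hausdorff, Whitney's theorem gives a proper embedding $j\colon\cG\to\bR^n$. Then $(t,j)$ embeds $\cG$ as a closed submanifold of $M\times\bR^n$. Consider the vector bundle over $\cG$ whose fibre at $g$ is the orthogonal complement of $\mathrm Tj(\ker\mathrm T_gt)$ in $\bR^n$. The map $(g,u)\mapsto(t(g),j(g)+u)$ on this bundle is a local diffeomorphism along the zero section, which it embeds. It is thus a diffeomorphism from a neighbourhood of the zero section onto an open set $U\subset M\times\bR^n$. The bundle projection gives a smooth map
\[
\rho\colon U\to\cG\,,\qquad t(\rho(m,x))=m\,,\qquad\rho(t(g),j(g))=g\,.
\]
Choose $\chi\in C^\infty(M\times\bR^n)$ with support in $U$ and equal to $1$ on $(t,j)(\cG)$. We obtain extension operators
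\[
i_m\colon C^\infty(\cG^m)\to C^\infty(\bR^n)\,,\qquad(i_m\varphi)(x)=\chi(m,x)\,\varphi(\rho(m,x))\,,
\]
which satisfy $(i_m\varphi)\circ j=\varphi$ on $\cG^m$. For $g\in\cG$ and $f\in C^\infty(\bR^n)$, put
\[
(\ell(g)f)(x)=\chi(t(g),x)\;f\bigl(j(g^{-1}.\rho(t(g),x))\bigr)\,.
\]
We regard $\ell(g)$ as an operator on $\sF$ which vanishes on the other factors. The right-hand side is smooth in $(g,x)$, so $\ell\colon\cG\to\cL(\sF)$ is smooth by (C3). Moreover,
\begin{equation}\label{eq:transl}
\ell(g)\,i_{s(g)}\varphi=i_{t(g)}\bigl(\varphi(g^{-1}.\,\cdot\,)\bigr)\,,
\end{equation}
and hence $\ell(g)\,\ell(g')=\ell(g.g')$ for composable arrows. In particular, $Q_m=\ell(\Id_m)$ is an idempotent, and $\ell(g)=Q_{t(g)}\,\ell(g)\,Q_{s(g)}$.

We make these operators invertible by an Eilenberg swindle. Let $e=1-v_1v_1^*\in\sL$, so that $v_1^*e=0=e\,v_1$. In $\cL(\sF)\ox\sL$, put
\[
u_m=Q_m\ox v_1+(1-Q_m)\ox1\,,\qquad\bar u_m=Q_m\ox v_1^*+(1-Q_m)\ox1\,.
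\]
These satisfy
\[
\bar u_mu_m=1\,,\qquad u_m\bar u_m=1-Q_m\ox e\,,\qquad\bar u_m(Q_m\ox e)=0=(Q_m\ox e)\,u_m\,.
\]
It follows that
\begin{equation}\label{eq:c}
c(g)=\ell(g)\ox e+u_{t(g)}\,\bar u_{s(g)}
\end{equation}
obeys $c(g)\,c(g')=c(g.g')$ and $c(\Id_m)=1$. Both $c(g)$ and its inverse $c(g^{-1})$ are smooth in $g$, so $c$ is a cocycle with values in $\bH$ by Theorem~\ref{thm:units}. We also have
\begin{equation}\label{eq:corner}
(Q_{t(g)}\ox e)\,c(g)=\ell(g)\ox e=c(g)\,(Q_{s(g)}\ox e)\,.
\end{equation}

Suppose that $c(g)=1$. Then $\ell(g)=Q_{t(g)}$. Applying both sides to $f$ and evaluating at $j(\Id_{t(g)})$ gives $f(j(g^{-1}))=f(j(\Id_{t(g)}))$ for all $f$. So $g$ is a unit.

It remains to prove that $c$ is proper. Choose a linear functional $\varepsilon$ on $\sL^{\ox\infty}$ with $\varepsilon(e)=1$, and put
\[
\widehat h=(\id\ox\varepsilon)\bigl(h\,(1\ox e)\bigr)\in\cL(\sF)\,,\qquad h\in\bH\,.
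\]
This is smooth in $h$, and $\widehat1=1$. By \eqref{eq:corner}, $\widehat{h\,c(g)}\;Q_{s(g)}=\widehat h\;\ell(g)$. Given $m_0\in M$, let $x_0=j(\Id_{m_0})$, and choose $\varphi\in C_c^\infty(\cG)$ with $\varphi(\Id_{m_0})=1$. Define
\[
b(h,m)=\bigl(\widehat h\;i_m\varphi\bigr)(x_0)\,,
\]
where we restrict $\varphi$ to $\cG^m$ and evaluate the component in $C^\infty(\bR^n)$. This function is smooth, and $b(1,m_0)=1$. Using $Q_m\,i_m=i_m$ and \eqref{eq:transl}, we find, for $g\in\cG^m$,
\begin{equation}\label{eq:b}
b\bigl((h,m)\act g\bigr)=\Bigl(\widehat h\;i_m\bigl(\varphi(g^{-1}.\,\cdot\,)\bigr)\Bigr)(x_0)\,.
\end{equation}
Let $(h,m)$ run through a compact piece of a smooth curve. Then $m$ stays in a compact set $K\subset M$. The functionals $f\mapsto(\widehat hf)(x_0)$ on $C^\infty(\bR^n)$ are pointwise bounded, hence equicontinuous by the Banach--Steinhaus theorem. So there is a closed ball $K'\subset\bR^n$ such that all of them annihilate the functions which vanish on $K'$. If \eqref{eq:b} is non-zero, there is therefore a point $x\in K'$ with $\chi(m,x)\neq0$ and $g^{-1}.\rho(m,x)\in\supp\varphi$. Thus
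\[
g\in\rho\bigl(\supp\chi\cap(K\times K')\bigr).(\supp\varphi)^{-1}\,.
\]
This set is compact, so $b$ is a cut-off.
\end{proof}

\subsection{Reduction to a Silva--Lie group}

\begin{proposition}\label{prop:silva}
Every Hausdorff Lie groupoid has a faithful proper cocycle with values in a Lie group modelled on a Silva space.
\end{proposition}
\begin{proof}
Let $\mathcal T$ be the direct sum, over $k\geq0$, of the spaces of compactly supported distributions on the cartesian powers $\cG^{\times k}$. It is a Silva space, and the tensor product of distributions makes it a unital algebra. The multiplication is bounded, and hence continuous by (C4). Pairing a distribution with the smooth $\sF$-valued functions
\[
(g_1,\ldots,g_k)\longmapsto\ell(g_1)\cdots\ell(g_k)f\,,\qquad f\in\sF\,,
\]
defines a bounded unital homomorphism $\mathcal T\to\cL(\sF)$. It is continuous, as $\mathcal T$ is bornological. The quotient $R$ of $\mathcal T$ by its kernel is a Silva space with continuous multiplication, and we get a continuous injective homomorphism $R\to\cL(\sF)$.

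The map which sends $g$ to the Dirac distribution at $g$ is smooth, so $\ell$ lifts to a smooth map $\cG\to R$. By injectivity, the lift is again multiplicative. Formula \eqref{eq:c} now defines a cocycle $\widetilde c\colon\cG\to H(R)$, which the smooth homomorphism $H(R)\to\bH$ sends to $c$. Hence $\widetilde c$ is faithful, and cut-offs for $c$ pull back to cut-offs for $\widetilde c$. The model space of $H(R)$ is a countable direct sum of copies of $R$, and so a Silva space.
\end{proof}

\noindent\emph{Proof of Theorem A.} Theorems~\ref{thm:cocycle} and~\ref{thm:quot} show that (i) implies (iii). Proposition~\ref{prop:silva} and Theorem~\ref{thm:quot} show that (i) implies (iv). Each of (iii) and (iv) implies (ii), and (ii) implies (i) by Proposition~\ref{prop:nec}. The isomorphism \eqref{eq:intro} is Corollary~\ref{cor:transp}. The map $\iota$ is injective because $c(g)=1$ only for units.\qed

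\section{Proper groupoids}

\subsection{A regular group of diffeomorphisms}

Let $\cH$ be the real Hilbert space $\ell^2(\bN)$, and $\mathfrak A$ the Banach algebra of bounded sequences of operators on $\cH$, with the supremum norm. Its orthogonal group
\[
N=\{\,f\in\mathfrak A\mid f^*f=ff^*=1\,\}=\mathrm O(\cH)^{\bN}
\]
is a Banach--Lie group, whose Lie algebra $\mathfrak n$ consists of the skew elements. For a smooth map $u$ from $N$ to a Banach space $Y$, define $\nabla u\colon N\to\cL(\mathfrak n,Y)$ by
\[
\nabla u(f)\,y=\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}u(f\mathrm e^{\tau y})\,.
\]
Let $C_b^\infty(N,Y)$ be the space of those $u$ for which every $\nabla^ku$, $k\geq0$, is bounded. Equivalently, each derivative of $y\mapsto u(f\mathrm e^y)$ is bounded for $\|y\|\leq\frac14$, uniformly in $f$. This is a Fr\'echet space.

\begin{definition}
Let $\mathcal U\subset C_b^\infty(N,\mathfrak A)$ be the set of maps with values in $N$. The group $\bD$ of \textbf{bounded diffeomorphisms} consists of the diffeomorphisms $\psi$ of $N$ with $\psi,\psi^{-1}\in\mathcal U$.
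\end{definition}

The analogue of the next proposition with a Banach space in place of $N$ is due to Walter \cite{Wa12}. We follow the method of \cite{MM13}.

\begin{proposition}\label{prop:D}
$\bD$ is a regular Fr\'echet--Lie group, modelled on $C_b^\infty(N,\mathfrak n)$.
\end{proposition}
\begin{proof}
Call a smooth map $P\times N\to Y$, with $P\subset\bR^d$ open, a \emph{bounded family} if each of its derivatives $\partial_P^\alpha\nabla^k$ is bounded on $K\times N$ for every compact $K\subset P$. By Taylor's formula, bounded families are the same as smooth maps $P\to C_b^\infty(N,Y)$.

Under pointwise multiplication, $C_b^\infty(N,\mathfrak A)$ is a Fr\'echet algebra with an open group of units and smooth inversion. The Cayley charts $\xi\mapsto\psi\,(1+\xi)(1-\xi)^{-1}$, for small $\xi\in C_b^\infty(N,\mathfrak n)$, make $\mathcal U$ a manifold whose smooth curves are the bounded families with values in $N$. For $\psi\in\mathcal U$, write $\delta\psi=\psi^*\nabla\psi\colon N\to\cL(\mathfrak n)$, where $\psi^*$ is the pointwise transpose. The chain rules
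\begin{equation}\label{eq:chain}
\nabla(u\circ\psi)=(\nabla u\circ\psi)\,\delta\psi\,,\qquad
\partial_\tau(u\circ\psi)=(\partial_\tau u)\circ\psi+(\nabla u\circ\psi)(\psi^*\partial_\tau\psi)
\end{equation}
show, by induction on the order, that composites of bounded families are bounded families. So composition is a smooth map $\mathcal U\times\mathcal U\to\mathcal U$.

Suppose that $\psi-\id_N$ and its first derivative are uniformly small. In the chart $y\mapsto f\mathrm e^y$, the map $\psi$ takes the form $y\mapsto y+\eta_f(y)$, where $\|\eta_f\|\leq\frac18$ and $\|\mathrm D\eta_f\|\leq\frac12$ for $\|y\|\leq\frac14$ and all $f$. By the contraction principle, $f$ has exactly one preimage in this ball. It has none outside, as $\psi-\id_N$ is small. Moreover, $\delta\psi$ is uniformly close to the identity. So $\psi$ is a diffeomorphism, and its inverse $\phi$ satisfies
\[
\delta\phi=(\delta\psi)^{-1}\circ\phi\,,\qquad\phi^*\partial_\tau\phi=-\bigl((\delta\psi)^{-1}(\psi^*\partial_\tau\psi)\bigr)\circ\phi\,,
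\]
where the second identity refers to a family of such maps. By \eqref{eq:chain} and induction, the inverses of a bounded family of such maps form a bounded family. Thus $\bD$ contains a neighbourhood of $\id_N$ in $\mathcal U$ on which inversion is smooth. Translating this neighbourhood, we see that $\bD$ is open in $\mathcal U$ and is a Lie group.

For regularity, let $\xi_{\tau,\epsilon}$ be a bounded family of $\mathfrak n$-valued maps, with time $\tau$ and an additional parameter $\epsilon$. The evolution equation in $\bD$ is the flow equation
\begin{equation}\label{eq:flow}
\partial_\tau\psi=\psi\cdot(\xi\circ\psi)\,,\qquad\psi_{0,\epsilon}=\id_N\,.
\end{equation}
The local existence time is uniform on $N$, so the flow exists for all times, and it is smooth in all variables. Apply to \eqref{eq:flow} a derivative $\partial$ of order $k\geq1$ in $f$ and $\epsilon$. By \eqref{eq:chain}, we get
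\[
\|\partial_\tau(\partial\psi)\|\leq\bigl(\sup\|\xi\|+\sup\|\nabla\xi\|\bigr)\,\|\partial\psi\|+r\,,
\]
where $r$ is controlled by derivatives of $\xi$ and by derivatives of $\psi$ of order less than $k$. Gronwall's inequality and induction bound every $\partial\psi$ uniformly on $N$, for $(\tau,\epsilon)$ in a compact set. Derivatives in $\tau$ are then bounded by \eqref{eq:flow} itself. So $\psi$ is a bounded family. Each $\psi_{\tau,\epsilon}^{-1}$ is a flow of the same kind, with time reversed, so $\psi$ takes values in $\bD$. Hence evolutions exist and depend smoothly on $\xi$.
\end{proof}

\subsection{The presentation of a proper groupoid}

\begin{theorem}\label{thm:proper}
Every proper Lie groupoid has a presentation by $\bD$ in which $X$ is a Fr\'echet manifold.
\end{theorem}

\begin{proof}
We shall construct a $\cG$-equivariant fibre bundle over $M$ with typical fibre $N$ and structure group $\bD$, on which the isotropy groups act faithfully. The gluing maps come from an explicit form of Pe\l czy\'nski's decomposition method.

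\begin{lemma}\label{lem:Theta}
To every isometric embedding $a\colon E\to\cH$ of a finite-dimensional euclidean space $E\neq0$, one can assign an orthogonal isomorphism $\Theta(a)\colon\cH\to E\ox\cH$ such that
\begin{itemize}
\item[(a)] $\Theta(a\circ k^{-1})=(k\ox1)\circ\Theta(a)$ for every isometric isomorphism $k\colon E\to E'$;
\item[(b)] for fixed $E$, the map $\Theta$ is the restriction of a polynomial map $\cL(E,\cH)\to\cL(\cH,E\ox\cH)$ which is continuous for the operator norms.
\end{itemize}
\end{lemma}
\begin{lemproof}
Let $\mathrm S$ be the shift $\delta_n\mapsto\delta_{n+1}$ of $\cH$. For an isometric embedding $\alpha\colon A\to B$ of Hilbert spaces, with $P=\alpha\alpha^*$, the map
\[
A\oplus(B\ox\cH)\longrightarrow B\ox\cH\,,\qquad(x,y)\longmapsto\alpha(x)\ox\delta_0+\bigl(P\ox\mathrm S+(1-P)\ox1\bigr)y
\]
is an orthogonal isomorphism, and it is polynomial in $\alpha$. Fix an orthogonal isomorphism $\cH\ox\cH\cong\cH$. For $B=\cH$ or $B=E\ox\cH$, it identifies $B\ox\cH$ with $B$, so that $\alpha$ yields an isomorphism $A\oplus B\cong B$.

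Apply this to the two isometric embeddings
\begin{align*}
E\ox\cH&\longrightarrow\cH\ox\cH\cong\cH\,,&x&\longmapsto(a\ox1)\,x\,,\\
\cH&\longrightarrow E\ox\cH\ox\cH\cong E\ox\cH\,,&x&\longmapsto(\dim E)^{-1/2}\textstyle\sum_l\epsilon_l\ox a(\epsilon_l)\ox x\,,
\end{align*}
where $(\epsilon_l)$ is any orthonormal basis of $E$. Both are linear in $a$ and natural in $E$. We obtain isomorphisms $\cH\cong(E\ox\cH)\oplus\cH\cong E\ox\cH$, and we let $\Theta(a)$ be their composite.
\end{lemproof}

By Appendix~\ref{app:proper}, we may choose the following data, indexed by $i,j\in\bN$:
\begin{itemize}
\item invariant open sets $U_i\subset M$, possibly empty, with faithful euclidean $\cG$-vector bundles $E_i\to U_i$;
\item invariant functions $\lambda_i\in C^\infty(M)$ with locally finite supports, $\supp\lambda_i\subset U_i$ and $\sum_i\lambda_i^2=1$;
\item equivariant isometric embeddings $\kappa_{ij}\colon E_j\to\Fock(E_i)$ over $U_i\cap U_j$, as in Proposition~\ref{prop:kappa}.
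\end{itemize}
For a non-empty finite set $I\subset\bN$, put
\[
W_I=\bigcap_{i\in I}U_i\ \setminus\ \bigcup_{i\notin I}\supp\lambda_i\,.
\]
These sets are open and invariant. They cover $M$, since $m\in W_I$ for $I=\{i\mid m\in\supp\lambda_i\}$. Let $Z_I\to W_I$ be the bundle whose fibre at $m$ consists of the sequences $f=(f_i)_{i\in\bN}$ of orthogonal isomorphisms
\[
f_i\colon\cH\to E_{i,m}\ox\cH\quad(i\in I)\,,\qquad\qquad f_i\colon\cH\to\cH\quad(i\notin I)\,.
\]
An arrow $g$ acts on $Z_I$ by $f_i\mapsto(g\ox1)f_i$ for $i\in I$, and trivially on the other entries.

For $i\in I$, the entry $f_i$ gives an isometric embedding $f_i^\flat\colon E_{i,m}\to\cH$, $x\mapsto f_i^*(x\ox\delta_0)$. Fix an orthogonal isomorphism $\bigoplus_{i\in\bN}\Fock(\cH)\cong\cH$. For $m\in W_I\cap U_j$, define
\[
a_j(m,f)=\bigoplus_{i\in I}\lambda_i(m)\,\Fock(f_i^\flat)\circ\kappa_{ij}(m)\ \colon\ E_{j,m}\to\cH\,,\qquad\vartheta_j(m,f)=\Theta\bigl(a_j(m,f)\bigr)\,.
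\]
The map $a_j(m,f)$ is isometric because $\sum_{i\in I}\lambda_i^2=1$ on $W_I$. The orthogonal isomorphisms $\vartheta_j(m,f)\colon\cH\to E_{j,m}\ox\cH$ have three properties.
\begin{itemize}
\item[(1)] They depend only on $m$ and on the $f_i$ with $\lambda_i(m)\neq0$, and not on $I$.
\item[(2)] They are equivariant. An arrow $g$ replaces $f_i^\flat$ by $f_i^\flat\circ g^{-1}$, hence $a_j$ by $a_j\circ g^{-1}$, and hence $\vartheta_j$ by $(g\ox1)\vartheta_j$.
\item[(3)] Locally in $m$, and in local orthonormal frames of the $E_i$, they are finite sums of continuous polynomials in $(f_i)_{i\in I}$ multiplied by smooth functions of $m$. This follows from Lemma~\ref{lem:Theta}(b), since $\kappa_{ij}$ locally takes values in a subbundle of finite rank.
\end{itemize}

Over $W_I\cap W_J$, define $\phi_{JI}\colon Z_I\to Z_J$ by
\[
\phi_{JI}(f)_j=\begin{cases}\vartheta_j(m,f)\circ f_j&\text{for }j\in J\setminus I\,,\\ \vartheta_j(m,f)^*\circ f_j&\text{for }j\in I\setminus J\,,\\ f_j&\text{otherwise.}\end{cases}
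\]
An index $i$ with $\lambda_i(m)\neq0$ belongs to every $I$ with $m\in W_I$. So no $\phi_{JI}$ changes the entries on which the $\vartheta_j$ depend. The identity $\phi_{KJ}\circ\phi_{JI}=\phi_{KI}$ can therefore be checked entry by entry, where it follows from the orthogonality of $\vartheta_j$. By (2), the $\phi_{JI}$ are equivariant. Thus the $Z_I$ glue to a $\cG$-equivariant bundle $Z\to M$.

Cover $M$ by countably many open sets $O_\alpha\subset W_{I_\alpha}$ over which the $E_i$, $i\in I_\alpha$, have orthonormal frames. Together with fixed isomorphisms $\bR^d\ox\cH\cong\cH$, these frames give trivialisations $Z|_{O_\alpha}\cong O_\alpha\times N$. Let $\cG'$ be the pullback of $\cG$ to $\bigsqcup_\alpha O_\alpha$. It is a proper Lie groupoid, whose arrows are the triples $(\alpha,g,\beta)$ with $t(g)\in O_\alpha$ and $s(g)\in O_\beta$. In the two trivialisations, the action of $g$ is a bijection
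\[
c(\alpha,g,\beta)\colon N\to N\,.
\]
It changes only finitely many entries. By (3), it is, locally in $g$, a finite sum of continuous polynomials on $\mathfrak A$ multiplied by smooth functions of $g$. Since $N$ is bounded in $\mathfrak A$, this is a bounded family. Its inverse is $c(\beta,g^{-1},\alpha)$, so $c\colon\cG'\to\bD$ is a cocycle.

A non-trivial isotropy arrow $g$ moves the entry $f_i$, for any $i\in I_\alpha$, since $E_i$ is faithful. So $c$ is faithful. It is proper by Example~\ref{eg:proper}. Theorem~\ref{thm:quot} now gives a presentation $\bD\times\bigsqcup_\alpha O_\alpha\to X$ of $\cG'$, with $X$ a Fr\'echet manifold. The arrows $(\alpha,\Id_m,\beta)$ glue the pieces $\bD\times O_\alpha$ to a principal $\bD$-bundle over $M$. The groupoid action and the map to $X$ descend to this bundle, and form a presentation of $\cG$.
\end{proof}

\subsection{An obstruction}

A Lie group is \textbf{locally exponential} if it has an exponential function which is a local diffeomorphism at $0$. Banach--Lie groups are regular and locally exponential. So are the gauge groups of finite-dimensional principal bundles over compact manifolds \cite{Ne06}.

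\begin{example}\label{eg:bad}
Let $K=\mathrm{SO}(3)\times\mathrm U(1)$ act on $\bR^3$ through its first factor. The stabiliser of a unit vector $\mathbf e$ is a torus $\bT=\mathrm U(1)\times\mathrm U(1)$. Consider its automorphism $\theta(z_1,z_2)=(z_1z_2,z_2)$, and put
\[
\mathscr B=\bigl(K\times K\times(0,\infty)\bigr)/\bT\,,\qquad[k_1,k_2,r]=[k_1z,k_2\theta(z),r]\,.
\]
We regard $[k_1,k_2,r]$ as an arrow with target $r\,k_1\mathbf e$ in a first copy of $\bR^3$, and source $r^{-1}k_2\mathbf e$ in a second copy. With $k.[k_1,k_2,r].k'=[kk_1,k'^{-1}k_2,r]$, the manifold $\mathscr B$ is a biprincipal bibundle between two copies of $K\ltimes(\bR^3\setminus\{0\})$. We can therefore form the linking groupoid
\[
\cG_\theta=(K\ltimes\bR^3)\sqcup(K\ltimes\bR^3)\sqcup\mathscr B\sqcup\mathscr B^{-1}\ \rightrightarrows\ \bR^3\sqcup\bR^3\,.
\]
It is Hausdorff. It is proper, since bounds on the target and source of an arrow in $\mathscr B$ bound both $r$ and $r^{-1}$. Its orbit space is the interval $[0,\infty]$.
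\end{example}

\begin{theorem}\label{thm:obstr}
The groupoid $\cG_\theta$ has no presentation by a regular locally exponential Lie group.
\end{theorem}

\begin{proof}
Let $\cE$ be a presentation by a regular Lie group $H$ with Lie algebra $\mathfrak h$. We use the classical rigidity of compact groups, in the spirit of \cite{PS60}.

\begin{lemma}\label{lem:rigid}
The members of a smooth one-parameter family of homomorphisms $c_r\colon\bT\to H$ are conjugate to one another.
\end{lemma}
\begin{lemproof}
The map $\eta_r(z)=(\partial_rc_r(z))\,c_r(z)^{-1}\in\mathfrak h$ satisfies $\eta_r(zz')=\eta_r(z)+\Ad_{c_r(z)}\eta_r(z')$. Let $\xi_r$ be its average over $\bT$. Averaging over $z'$ gives $\eta_r(z)=\xi_r-\Ad_{c_r(z)}\xi_r$. By regularity, there is a smooth curve $h_r$ with $(\partial_rh_r)\,h_r^{-1}=\xi_r$. The right logarithmic derivative of $r\mapsto h_r^{-1}c_r(z)\,h_r$ is
\[
\Ad_{h_r^{-1}}\bigl(-\xi_r+\eta_r(z)+\Ad_{c_r(z)}\xi_r\bigr)=0\,,
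\]
so this curve is constant.
\end{lemproof}

For $p\in\cE$, the equation $p\act g=c_p(g)\,p$ defines a smooth injective homomorphism $c_p$ from the isotropy group at $\mu(p)$ to $H$. Moving $p$ within its $\mu$-fibre conjugates $c_p$. If $\mu(p)$ lies on the line $\bR\mathbf e$ in either copy of $\bR^3$, the isotropy group contains $\bT$. Call $(a,b)\in\mathbb Z^2$ a \emph{weight} at $p$ if there is a non-zero $y\in\mathfrak h\ox\mathbb C$ with
\[
\Ad_{c_p(z)}\,y=z_1^az_2^b\,y\qquad\text{for all }z\in\bT\,.
\]
By the lemma, applied along local sections of $\mu$, the set of weights is constant over each of the two lines. Denote the two sets by $\Delta_1$ and $\Delta_2$.

Over the origins, $c_p$ is defined on all of $K$. Hence both sets are invariant under the Weyl reflection $(a,b)\mapsto(-a,b)$. Since $c_p$ is injective, so is its derivative, and $\Delta_1$ contains the root $(1,0)$ of $\mathfrak{so}(3)$.

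The arrow $\beta=[1,1,1]\in\mathscr B$ satisfies $z.\beta=\beta.\theta(z)$. For $p$ over its target, we get $c_p(z)=c_{p\act\beta}(\theta(z))$. So $(a,b)\in\Delta_2$ if and only if $(a,a+b)\in\Delta_1$. Consequently,
\begin{align*}
(1,b)\in\Delta_1&\ \Longrightarrow\ (1,b-1)\in\Delta_2\ \Longrightarrow\ (-1,b-1)\in\Delta_2\\
&\ \Longrightarrow\ (-1,b-2)\in\Delta_1\ \Longrightarrow\ (1,b-2)\in\Delta_1\,.
\end{align*}
Thus $(1,-2n)\in\Delta_1$ for every $n\geq1$.

Fix $p$ over the first line, and let $\zeta\in\mathfrak h$ generate the circle $\tau\mapsto c_p(1,\mathrm e^{\mathrm i\tau})$. We have found vectors $y_n\neq0$ with $\Ad_{\exp\tau\zeta}\,y_n=\mathrm e^{-2\mathrm in\tau}y_n$. The left-trivialised derivative of $\exp$ at $\xi$ is $\int_0^1\Ad_{\exp(-\tau\xi)}\,\mathrm d\tau$, see \cite[Sec.~II.5]{Ne06}. At $\xi=\frac\pi n\zeta$, it sends $y_n$ to $\int_0^1\mathrm e^{2\pi\mathrm i\tau}\,\mathrm d\tau\;y_n=0$. These points tend to $0$, so $\exp$ is not a local diffeomorphism at $0$.
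\end{proof}

Theorem~B follows from Proposition~\ref{prop:D} and Theorems~\ref{thm:proper} and~\ref{thm:obstr}.

\section{Principal groupoid bundles and principaloid bundles}

Let $\cG$ be Hausdorff, and let $q\colon\cE=\bH\times M\to X$ be the presentation defined by the cocycle $c$ of Theorem~\ref{thm:cocycle}. For a finite-dimensional manifold $\Sigma$ and a smooth map $\Phi\colon\Sigma\to X$, the pullback
\[
\Phi^*\cE=\bigl\{\,(\sigma,h,m)\in\Sigma\times\bH\times M\ \big|\ h\,\iota(m)=\Phi(\sigma)\,\bigr\}
\]
is locally a pullback of $t\colon\cG\to M$. It is thus an ordinary, finite-dimensional principal $\cG$-bundle over $\Sigma$. We call two maps $\Sigma\to X$ \textbf{gauge equivalent} if they lie in one orbit of the pointwise action of $C^\infty(\Sigma,\bH)$.

\subsection{Principal groupoid bundles}

\begin{theorem}\label{thm:bundles}
The assignment $\Phi\mapsto\Phi^*\cE$ is an equivalence, natural in $\Sigma$, from the action groupoid $C^\infty(\Sigma,\bH)\ltimes C^\infty(\Sigma,X)$ to the groupoid of principal $\cG$-bundles over $\Sigma$.
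\end{theorem}
\begin{proof}
A map $\gamma\colon\Sigma\to\bH$ gives the isomorphism $(\sigma,h,m)\mapsto(\sigma,\gamma(\sigma)h,m)$ from $\Phi^*\cE$ to $(\gamma\Phi)^*\cE$. Conversely, an isomorphism $\Phi^*\cE\to\Phi'^*\cE$ preserves $\sigma$ and $m$. So it multiplies $h$ on the left by a unique smooth function $\gamma\colon\Phi^*\cE\to\bH$. Equivariance says that $\gamma$ is $\cG$-invariant. Hence $\gamma$ descends to $\Sigma$, and $\Phi'=\gamma\Phi$. The functor is therefore fully faithful.

Next, every principal $\bH$-bundle over $\Sigma$ has a section. To see this, take a trivialising cover $O_1,O_2,\ldots$ and closed sets $C_k\subset O_k$ whose interiors cover $\Sigma$. Suppose that a section is given on an open neighbourhood $U$ of $C_1\cup\dots\cup C_{k-1}$. Choose a smooth function with support in $U$ and equal to $1$ on a smaller neighbourhood $U'$ of this set. Over $O_k$, identify the fibre with a vector space by Theorem~\ref{thm:units}, multiply the section by the function, and extend it by zero. This gives a section on $U'\cup O_k$ which agrees with the old one on $U'$. Induction yields a global section.

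Now let $P\to\Sigma$ be a principal $\cG$-bundle, with local sections $p_i$ related by $p_j=p_i\act g_{ij}$. The maps $c(g_{ij})$ are the transition maps of a principal $\bH$-bundle. As this bundle is trivial, $c(g_{ij})=h_i^{-1}h_j$ for some smooth $\bH$-valued maps $h_i$. The formulas
\[
p_i(\sigma)\act g\longmapsto\bigl(h_i(\sigma)\,c(g),s(g)\bigr)
\]
then agree on overlaps, and define a $\cG$-equivariant map $P\to\cE$. It covers a smooth map $\Phi\colon\Sigma\to X$, and so identifies $P$ with $\Phi^*\cE$.
\end{proof}

\subsection{Principaloid bundles}

A principaloid $\cG$-bundle is a fibre bundle $\cP\to\Sigma$ with a fibrewise right $\cG$-action which has equivariant local trivialisations $O\times\cG$. By \cite[Thm.~A]{SS25}, the quotient $\cF=\cP/\cG$, called the shadow of $\cP$, is a fibre bundle over $\Sigma$ with typical fibre $M$, and $\cP\to\cF$ is a principal $\cG$-bundle with local model $\id\times t\colon O\times\cG\to O\times M$.

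\begin{corollary}\label{cor:oid}
The principaloid $\cG$-bundles over $\Sigma$ are, up to isomorphism, the bundles $\Phi^*\cE\to\cF\to\Sigma$ for the pairs $(\cF,\Phi)$ described in Theorem~C. Isomorphisms between two of them correspond bijectively to pairs of a bundle isomorphism $f\colon\cF\to\cF'$ and a smooth map $\gamma\colon\cF\to\bH$ with $\Phi'\circ f=\gamma\Phi$. The structure group is
\[
\bB\cong\bigl\{\,(f,\gamma)\in\Diff(M)\ltimes C^\infty(M,\bH)\ \big|\ \iota\circ f=\gamma\,\iota\,\bigr\}\,,\qquad\beta\longmapsto(t\circ\beta,\,c\circ\beta)\,.
\]
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:transp}, the principal $\cG$-bundle $t\colon\cG\to M$ is $\iota^*\cE$. So the local model of a principaloid bundle is $(\iota\circ\pr_2)^*\cE$. The first claim follows from Theorem~\ref{thm:bundles}, applied to $\cF$ and to each $O\times M$. An isomorphism of principaloid bundles induces an isomorphism $f$ of their shadows, and is then the same as an isomorphism $\Phi^*\cE\to(\Phi'\circ f)^*\cE$ over $\cF$. This gives the second claim. The last one is Corollary~\ref{cor:transp} applied to sections of $s$.
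\end{proof}

This completes the proof of Theorem~C.

\begin{remark}
The group $\Diff(M)\ltimes C^\infty(M,\bH)$ is the automorphism group of the trivial principal $\bH$-bundle over $M$, and it does not depend on $\cG$. In the language of gauge theory, $\iota$ is a Higgs field on $M$, and the group of bisections is the symmetry which this field leaves unbroken.
\end{remark}

\appendix

\section{Conventions on infinite-dimensional manifolds}\label{app:conv}

We use the calculus of Kriegl and Michor \cite{KM97}. A \textbf{convenient vector space} is a Mackey-complete locally convex space. A subset is called open if its preimage under every smooth curve is open, and a map is smooth if it takes smooth curves to smooth curves. Manifolds are modelled on such open sets, and smooth functions are required to separate their points. Finite-dimensional manifolds are second countable. A Lie group is \textbf{regular} if every smooth curve in its Lie algebra is the right logarithmic derivative of a smooth curve starting at $1$, whose value at time $1$ depends smoothly on the given curve.

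We use the following standard facts, see \cite[Secs.~2--5]{KM97}.
\begin{itemize}
\item[(C1)] Bounded multilinear maps are smooth. Closed subspaces and direct sums of convenient spaces are convenient. A bounded subset of a direct sum lies in finitely many summands, and so does a smooth curve, locally.
\item[(C2)] The product of a manifold with a finite-dimensional manifold carries the product topology.
\item[(C3)] For a Fr\'echet space $F$, the algebra $\cL(F)$ is convenient, and a map into it is smooth if and only if its evaluation on every $f\in F$ is smooth. A map from a finite-dimensional manifold $P$ to $C^\infty(\bR^n)$ is smooth if and only if the corresponding function on $P\times\bR^n$ is.
\item[(C4)] A Silva space is the direct limit of a sequence of Banach spaces with compact inclusions. On Fr\'echet and Silva spaces, the open sets defined above are the usual ones. For manifolds modelled on either class, smoothness therefore agrees with that of Milnor \cite{Mi84}.
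\end{itemize}
Silva spaces are complete and bornological. The class is stable under countable direct sums, closed subspaces and Hausdorff quotients, and it contains the spaces of compactly supported distributions, see \cite{Ko67}.

\section{Useful properties of proper Lie groupoids}\label{app:proper}

Let $\cG\rightrightarrows M$ be proper. We use two published results.
\begin{itemize}
\item[(P1)] (Linearisation theorem of Weinstein and Zung, see \cite{CS13}.) Every $m\in M$ has an invariant open neighbourhood $U$ such that $\cG|_U$ is Morita equivalent to $K\ltimes V$. Here, $K$ is the compact isotropy group at $m$, $V$ is an invariant neighbourhood of $0$ in a representation of $K$, and $m$ corresponds to $0$.
\item[(P2)] (See \cite{CM18}.) Every cover of $M$ by invariant open sets admits a subordinate locally finite smooth partition of unity by invariant functions. We may take it countable, and renormalise it so that the squares of the functions sum to $1$.
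\end{itemize}

A \textbf{euclidean $\cG$-vector bundle} over an invariant open set is a euclidean vector bundle of finite positive rank with an isometric linear action of $\cG$. It is \textbf{faithful} if all isotropy groups act faithfully. Such bundles and their equivariant maps are invariant under Morita equivalence. So, by (P1), a faithful orthogonal representation of $K$ gives a faithful bundle over $U$. By averaging over $K$, a $K$-equivariant linear map between the fibres at $m$ of two such bundles extends to an equivariant bundle map over an invariant neighbourhood of $m$.

For a real Hilbert space $E$, let $\Fock(E)$ be the Hilbert sum $\bigoplus_{k\geq0}E^{\ox k}\ox\cH$. This is functorial for isometric embeddings.

\begin{proposition}\label{prop:kappa}
Let $E$ and $E'$ be euclidean $\cG$-vector bundles over an invariant open set $U$, with $E$ faithful. There is an equivariant fibrewise isometric embedding $\kappa\colon E'\to\Fock(E)$ which, near each point, is a smooth map into the subbundle $\bigoplus_{k\leq l}E^{\ox k}\ox\mathrm{span}(\delta_0,\ldots,\delta_l)$ for some $l$.
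\end{proposition}
\begin{proof}
Let $m\in U$ have isotropy group $K$. By the Stone--Weierstrass theorem, the matrix coefficients of the tensor powers of $E_m$ span a dense subspace of $C(K)$. By Schur orthogonality, $E'_m$ therefore embeds in a finite sum of tensor powers of $E_m$. Extend this embedding to an equivariant bundle map over an invariant neighbourhood of $m$. The extension is injective on a smaller invariant neighbourhood, on which polar decomposition makes it isometric.

Apply (P2) to $\cG|_U$ and these neighbourhoods. We get countably many local isometric embeddings $\kappa_\alpha$, and invariant functions $\lambda_\alpha$ with $\sum_\alpha\lambda_\alpha^2=1$. Regard the $\kappa_\alpha$ as maps into $\Fock(E)$, using pairwise disjoint finite sets of the basis vectors $\delta_n$ for different $\alpha$. Then $\kappa=\sum_\alpha\lambda_\alpha\kappa_\alpha$ has the required properties.
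\end{proof}

\end{document}
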